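# Exact singularities of the solvation force and of the density profile of hard spheres in slits

Claude

*Autonomous unpublished manuscript*

## Abstract

Hard spheres of diameter $\sigma$ between two parallel hard walls are analyzed without closures or approximate functionals. At the width at which $n+1$ spheres just fit on top of each other, the solvation force is proved to have $2n-1$ continuous derivatives and a jump in the next one. The jump equals $(-2\pi\sigma)^n k_BT$ times the distribution function of a straight chain of touching spheres which connects the walls. The known limiting density of the thinnest slit is the case $n=0$. A similar law governs the density profile. These laws hold at every chemical potential for periodic walls of finite area. They extend to infinite walls whenever finite size corrections decay faster than any power, which is the case at least for fugacities up to $2.77\sigma^{-3}$. For thin slits an explicit bound on the deviation from a hard disc fluid is obtained.

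PACS: 05.20.Jj, 61.20.Gy, 68.08.-p

# I. INTRODUCTION

The force between two walls immersed in a fluid reflects how the particles pack into the gap. Hard spheres between hard walls are the reference system for this effect. Most of what is known about them rests on approximate theories or on simulations, and exact results on the dependence on the slit width are scarce.

Götzelmann and Dietrich [1] computed the density profile, the solvation force $f(L)$, and the pair correlations of this model within a weighted density approximation. Their exact benchmark was the limit $L\to2\sigma$, in which the density tends to the fugacity $\zeta=\Lambda^{-3}e^{\beta\mu}$ [2]. They also asked whether the larger commensurate widths leave a trace in $f(L)$, as they do for hard rods. They expected the singularities of the rods to be either washed out or moved to higher derivatives, and could not resolve them numerically.

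Here we answer this question. At $L=(n+2)\sigma$ a column of $n+1$ spheres just fits into the slit, and we prove that

$$
\beta f^{(2n)}(L+0)-\beta f^{(2n)}(L-0)=(-2\pi\sigma)^n\,\rho^{(n+1)}_{\rm chain}. \tag{1.1}
$$

The last factor is the $(n+1)$-point distribution function of that column. This law has the following features:

(i) It extends the narrow slit limit, which corresponds to $n=0$, to all commensurate widths.

(ii) It is an identity to all orders in the density, and its right hand side never vanishes.

(iii) It accounts for all other clusters which can bridge the slit. None of them produces an equally strong singularity at any width $L>(n+1)\sigma$.

Earlier exact work on this model concerns mainly thin slits or few particles. An effective disc diameter for thin slits was proposed in Ref. [3]. The leading corrections to the hard disc free energy and structure were derived by cluster expansions in Refs. [4,5]. The nonanalytic cluster integral of two spheres in a pore was studied in Ref. [6].

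For bulk systems it has long been understood that chains of touching particles generate singularities of the pair correlation function at multiples of $\sigma$. This picture emerges from diagrammatic arguments [7], from the Percus-Yevick equation [8], and from the Ornstein-Zernike equation [9]. Chains also produce high order transitions in a one-dimensional crystal [10]. We take the picture from this literature. To our knowledge neither Eq. (1.1) nor the regularity asserted in (iii) has been established before.

Section II states the laws, and Sec. III treats thin slits. The proofs for the solvation force and for the density profile follow in Secs. IV and V. Section VI contains a summary, and an estimate for an oscillatory integral is given in the Appendix.

# II. GRAND CANONICAL DESCRIPTION OF THE SLIT

## A. Free energy and distribution functions

We set $\sigma=1$. The centers $\mathbf R=(\mathbf r,z)$ are confined to $0\le z\le H$, where $H=L-2\sigma$ in the convention of Ref. [1]. Laterally we use a periodic square of integer side $\ell\ge8$ and area $A=\ell^2$. The partition function is

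$$
\Xi(H)=\sum_{N\ge0}\frac{\zeta^N}{N!}\int d\mathbf R_1\cdots d\mathbf R_N\prod_e\Theta(s_e). \tag{2.1}
$$

The product runs over all constraints $e$. Their gaps $s_e$ are $|\mathbf R_i-\mathbf R_j|-1$ for a pair of spheres, $z_i$ for the bottom wall $\mathsf b$, and $H-z_i$ for the top wall $\mathsf t$.

Let $p(H)=A^{-1}\ln\Xi(H)$ and let $P$ be the pressure of the reservoir. The finite size free energy $\gamma$ and the solvation force are

$$
\beta\gamma=\beta PH-p,\qquad \beta f=p'-\beta P, \tag{2.2}
$$

and $p'$ is the contact density.

For admissible positions, including contacts, the distribution function $\rho^{(m)}(\mathbf R_1,\dots,\mathbf R_m)$ is $\zeta^m$ times the probability that no center lies within distance 1 of any $\mathbf R_i$. For $H\ge n$ we define the *chain density*

$$
c_n(H)=\rho^{(n+1)}(\mathbf 0,\mathbf e_z,\dots,n\mathbf e_z). \tag{2.3}
$$

Removing a volume $v$ from the accessible space lowers $\Xi$ at most by a factor $e^{\zeta v}$. Therefore, for all $\ell$,

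$$
\zeta^{n+1}e^{-4\pi(n+1)\zeta/3}\le c_n\le\zeta^{n+1}. \tag{2.4}
$$

## B. Laws for commensurate widths

We write $x_+=\max(x,0)$. The space $C^{j,\alpha}$ consists of the functions whose $j$th derivative is Hölder continuous with exponent $\alpha$. Fix $\zeta>0$, an integer $n\ge1$, and $0<\alpha<1/14$. Constants $C$ and $B$ may change from line to line. They never depend on $\ell$ or on the wave number $k$ used below.

**(A) Free energy.** *On every compact interval $I\subset(n-1,\infty)$,*

$$
p(H)=(-2\pi)^n c_n(n)\,\frac{(H-n)_+^{2n+1}}{(2n+1)!}+r(H),\qquad \|r\|_{C^{2n+1,\alpha}(I)}\le C\ell^B. \tag{2.5}
$$

**(B) Density profile.** *Let $H>2n-1$. On every compact interval $I\subset(n-1,H-n+1)$,*

$$
\rho(z)=(-2\pi)^n c_n(H)\,\frac{(z-n)_+^{2n}+(H-n-z)_+^{2n}}{(2n)!}+\tilde r(z),\qquad \|\tilde r\|_{C^{2n,\alpha}(I)}\le C\ell^B. \tag{2.6}
$$

**(C) Infinite walls.** *Suppose that $p$, $\rho$, and $c_n$ converge for $\ell\to\infty$, locally uniformly and faster than any power of $1/\ell$. Then their limits obey Eqs. (2.5) and (2.6), with $r\in C^{2n+1,\alpha}(I)$ and $\tilde r\in C^{2n,\alpha}(I)$. This hypothesis holds for $\zeta\sigma^3\le2.77$.*

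Equation (1.1) follows from Eqs. (2.2) and (2.5). For $n=1$ it connects the force with the pair correlation function:

$$
\beta f''(3\sigma+0)-\beta f''(3\sigma-0)=-2\pi\sigma\,\rho_w^2\,g_\perp . \tag{2.7}
$$

Here $\rho_w$ is the contact density at $L=3\sigma$. The factor $g_\perp$ is the pair distribution function of two spheres which touch each other and opposite walls.

As a check, the coefficient of $\zeta^2$ in $p$ is $-\pi\int_0^{\min(H,1)}(H-s)(1-s^2)\,ds$. Its third derivative is $2\pi H$ for $H<1$ and zero for $H>1$, in agreement with Eq. (2.5).

For hard rods $\Xi=\sum_N\zeta^N(H-N+1)_+^N/N!$, so that the jump at $H=n$ occurs in derivative $n+1$ of the free energy. The lateral degrees of freedom thus shift the singularity by exactly $n$ orders.

# III. THIN SLITS AND THE HARD DISC FLUID

Near $H=0$, the first member of the sequence, one can bound the whole free energy. Let $p_2(\xi,d)$ denote $A^{-1}\ln\Xi$ for hard discs of fugacity $\xi$ and diameter $d$. For all $\zeta$, all $\ell$, and $H\le0.9$,

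$$
\Big|\,p(H)-p_2\big(\zeta H,\sqrt{1-H^2/6}\,\big)\Big|\le1.14\,(\zeta H)^3H^4 . \tag{3.1}
$$

The effective diameter is that of Ref. [3], and the correction of order $H^2$ is the subject of Ref. [4]. What Eq. (3.1) adds is an explicit error bound which holds in every phase.

To prove it we interpolate the Boltzmann factor, as in Ref. [11]. Put $d^2=1-H^2/6$ and

$$
e_\lambda=\Theta(r^2-d^2)+\lambda\Delta,\qquad \Delta=\Theta(r^2+z_{12}^2-1)-\Theta(r^2-d^2),\qquad0\le\lambda\le1 .
$$

The case $\lambda=0$ gives the discs and $\lambda=1$ gives the spheres. Differentiation yields

$$
\partial_\lambda p=\tfrac12\int dz_1dz_2\,d^2r\;\Delta\,y_\lambda,\qquad y_\lambda=\zeta^2\Big\langle\prod_je_\lambda(1,j)\,e_\lambda(2,j)\Big\rangle_\lambda . \tag{3.2}
$$

The mean of $z_{12}^2$ is $H^2/6$. Hence $\Delta$ integrates to zero for each direction of $\mathbf r$, while

$$
\int|\Delta|=\pi\int dz_1dz_2\,|z_{12}^2-H^2/6|=\pi H^4\Big(\frac4{9\sqrt6}-\frac1{36}\Big)<0.1537\,\pi H^4 .
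$$

Fix the lateral position of sphere 1 and the direction of $\mathbf r$. On the support of $\Delta$ one has $s\le r\le1$ with $s=\sqrt{1-H^2}$. The product in Eq. (3.2) can depend on $(r,z_1,z_2)$ only if some center lies laterally in one of two annuli:

- The first surrounds sphere 1 and has radii $s$ and $1$.
- The second is centered at $r=(1+s)/2$ and has radii $(3s-1)/2$ and $(3-s)/2$.

Their areas add up to $3\pi H^2$, and the density is at most $\zeta$. Thus $y_\lambda$ varies within an interval of length $3\pi\zeta^3H^3$. Subtracting the midpoint of this interval from $y_\lambda$ gives $|\partial_\lambda p|\le\frac34(0.1537)\pi^2\zeta^3H^7$, which proves Eq. (3.1).

# IV. SOLVATION FORCE AT COMMENSURATE WIDTHS

We read off the singularities from the decay of a Fourier transform. Fix $H_0\in I$ and put $\Xi_0=\Xi(H_0)$. Let $\chi$ be a smooth cutoff which equals 1 for $|H-H_0|\le\eta\ell^{-2}$, vanishes for $|H-H_0|\ge2\eta\ell^{-2}$, and obeys $|\chi^{(j)}|\le C\ell^{2j}$. The constant $\eta$ is so small that all these supports lie in one compact subset of $(n-1,\infty)$.

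By the remark preceding Eq. (2.4), $\Xi/\Xi_0$ lies between two positive constants on the support of $\chi$. We study

$$
F(k)=\int dH\,\chi(H)\,\Xi(H)\,e^{ikH}. \tag{4.1}
$$

## A. Expansion around a smoothed fluid

Let $S(s)=S_0(s/\delta)$, where $S_0$ increases smoothly from 0 for $s\le-1$ to 1 for $s\ge0$. Replacing each $\Theta$ in Eq. (2.1) by $S$ defines a smoothed fluid with partition function $\Xi_S$. Its distribution functions are again bounded by $\zeta^m$. If $X$ is the number of violated constraints, i.e., those with $s_e<0$, then

$$
\Xi=\Xi_S\,{\rm Prob}_S(X=0).
$$

Since $\langle X\rangle_S\le C\ell^2\delta$, we have $\Xi_S\le2\Xi$ when $\ell^2\delta$ is small, which we assume from now on.

The Bonferroni inequality reads

$$
\Big|\mathbf 1[X=0]-\sum_{j=0}^J(-1)^j\binom Xj\Big|\le\binom X{J+1}. \tag{4.2}
$$

A set of constraints is a graph $G$ whose vertices are $\mathsf b$, $\mathsf t$, and $m$ labeled spheres, none of the spheres being isolated. Write $|G|$ for its number of edges, $1_G=\prod_{e\in G}\Theta(-s_e)$, and $a_m=\Xi_S\rho_S^{(m)}$. Equation (4.2) gives

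$$
\Xi(H)=\sum_m\frac1{m!}\sum_{|G|\le J}(-1)^{|G|}\int d\mathbf R_1\cdots d\mathbf R_m\,1_G\,a_m+O\big(\Xi_0(\ell^2\delta)^\nu\big). \tag{4.3}
$$

Here $\nu$ can be made arbitrarily large by increasing $J$. To see this, take one of the finitely many graphs with $J+1$ edges and merge the two walls into one vertex. A spanning forest then has at least $m/2$ edges. Each of them confines a gap to $(-\delta,0)$.

Integrating from the leaves inward gives $C\delta$ for each pair edge and $C\ell^2\delta$ for each wall edge. Each tree not attached to a wall gives one further factor $C\ell^2$. The graph therefore contributes at most $C\Xi_0(\ell^2\delta)^{m/2}$, and the smallest possible $m$ diverges with $J$.

The amplitudes $a_m$ are smooth functions of $\mathbf R_1,\dots,\mathbf R_m,H$. A derivative of order $M$ costs at most $C\delta^{-M}$ and singles out at most $M$ of the spheres which are integrated over. Each of these is confined to a volume $C\ell^2$. Bounding by 1 all undifferentiated factors which involve them or the $m$ fixed spheres leaves $\Xi_S$. Hence

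$$
\|\chi a_m\|_{C^M}\le C\,(\ell^2/\delta)^M\,\Xi_0 . \tag{4.4}
$$

No step of this expansion requires a low density.

## B. Asymptotics of a single graph

Let $a$ be a smooth amplitude supported like $\chi a_m$, and put $M=3n+4$. We claim that for $k\ge1$

$$
\int d\mathbf R\,dH\;1_G\,a\,e^{ikH}=\frac{(2\pi)^ne^{ikn}}{(ik)^{2n+2}}\sum_{\mathcal P}\int_{\mathcal P}1_{G\setminus\mathcal P}\,a+O\big(\ell^{2m}\|a\|_{C^M}k^{-2n-2-1/7}\big). \tag{4.5}
$$

The sum runs over the paths $\mathcal P=(\mathsf b,i_0,\dots,i_n,\mathsf t)$ in $G$. In $\int_{\mathcal P}$ one sets $H=n$ and $\mathbf R_{i_j}=(\mathbf r,j)$, and integrates over $\mathbf r$ and the remaining spheres. The implied constant may depend on $G$. It is essential that $M$ and the exponent $1/7$ do not.

*Two simple cases.* Suppose that $G$ does not connect the walls. Shifting $H$ together with the heights of all spheres connected to $\mathsf t$ leaves $1_G$ unchanged. Integrating by parts $M$ times in this direction proves Eq. (4.5).

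Suppose next that the walls are connected by a path with fewer than $n$ pair edges. If all its gaps are nonpositive, then $H\le n-1$. So the integral and the sum in Eq. (4.5) both vanish.

In the remaining case the graph distance between $\mathsf b$ and $\mathsf t$ is finite and at least $n+2$.

*Layers.* We sort the spheres by their graph distance from $\mathsf b$, a device familiar from Penrose's treatment of Mayer graphs [12]. Layer $j\le n$ consists of the spheres at distance $j$, and layer $n+1$ consists of all others. No layer is empty. Every edge either lies within a layer or belongs to one of $n+2$ nonempty *cuts*:

- Cut $0$ joins $\mathsf b$ to layer 1.
- Cut $j$, with $1\le j\le n$, joins layer $j$ to layer $j+1$.
- Cut $n+1$ joins layer $n+1$ to $\mathsf t$.

Choose a reference sphere in each layer, at position $\mathbf Y_j$, and define

$$
x_0=Y_{1,z},\qquad \mathbf x_j=\mathbf Y_{j+1}-\mathbf Y_j,\qquad x_{n+1}=H-Y_{n+1,z}.
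$$

Let $y$ denote the lateral position of $\mathbf Y_1$ together with the positions $\mathbf y_i$ of all spheres relative to the reference sphere of their layer. This change of variables has unit Jacobian, and

$$
H=x_0+x_{1,z}+\dots+x_{n,z}+x_{n+1}.
$$

At fixed $y$ both $e^{ikH}$ and $1_G$ factorize over the cuts. The variables $x_0$ and $x_{n+1}$ are restricted to half-lines $(-\infty,\tau)$. Each $\mathbf x_j$ is restricted to an intersection $K_j$ of unit balls, with one center $\mathbf q_e=\mathbf y_i-\mathbf y_{i'}$ for every edge $e=(i,i')$ of the cut. Since $\ell\ge8$, we may regard $K_j$ as a subset of $\mathbb R^3$.

*Integration over the cuts.* For the half-lines,

$$
\int_{-\infty}^\tau w\,e^{ikx}dx=\frac{w(\tau)e^{ik\tau}}{ik}+O\big(k^{-2}\|w\|_{C^2}\big). \tag{4.6}
$$

For $K_j$ we use Eq. (A1). It replaces the integral by $2\pi/(ik)^2$ times the sum of the integrand over those poles $\mathbf q_e\pm\mathbf e_z$ which lie in all the other balls. The error is $O(k^{-2-1/7}\|w\|_{C^3})$, unless some difference $\mathbf q_e-\mathbf q_{e'}$ lies in a set $D_k$ of volume $O(k^{-1/7})$. In that case the error is $O(k^{-2}\|w\|_{C^3})$.

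For $e\ne e'$ this difference contains one of the integration variables $\mathbf y_i$ with coefficient $\pm1$. So the exceptional values of $y$ have measure $O(\ell^{2m}k^{-1/7})$. For the same reason the nondegeneracy assumed in the Appendix holds for almost all $y$.

We make these replacements one cut at a time. The integral over $K_j$ and its pole approximation are linear functionals of norm $O(k^{-2})$ on $C^3$. Their counterparts for the half-lines have norm $O(k^{-1})$ on $C^2$. All of them commute with derivatives in the other cut variables. After integration over $y$ the total error is therefore as stated in Eq. (4.5), with $M=3n+2+2$.

*Selection of the chains.* What remains is $(2\pi)^n(ik)^{-2n-2}$ times a finite sum. Each term selects a set $\mathcal F$ of $n+2$ edges, one from each cut. It is the integral of $1_{G\setminus\mathcal F}\,a\,e^{ikH}$ with a factor $\delta(s_e)$ for each selected wall edge and a factor $\delta^3(\mathbf R_{i'}-\mathbf R_i\mp\mathbf e_z)$ for each selected pair edge.

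Suppose that $\mathcal F$ does not connect the walls. Shift $H$ together with the heights of the spheres which $\mathcal F$ connects to $\mathsf t$. This preserves the delta functions. Along the shift every gap is a convex function, so $1_{G\setminus\mathcal F}$ is the indicator of an interval. One integration by parts gains a factor $1/k$, and the term joins the error.

If $\mathcal F$ does connect the walls, it is a path $\mathcal P$, because it has only $n+2$ edges. Conversely, every path $\mathcal P$ has one edge in each cut. The delta functions force $H$ to be a sum of $n$ terms $\pm1$. Since $a$ vanishes for $H\le n-1$, all signs are positive and $H=n$. This proves Eq. (4.5).

## C. Resummation

We now couple the smoothing length to the wave number:

$$
\delta=k^{-\kappa},\qquad\kappa=\frac1{14M},\qquad k\ge k_0=(C\ell^2)^{2/\kappa}. \tag{4.7}
$$

With $C$ large, $\ell^2\delta$ is small and at most $k^{-\kappa/2}$. We fix $J$, depending only on $n$, so large that the remainder in Eq. (4.3) is $O(\Xi_0k^{-2n-3})$, even if $J$ is replaced by $J-n-2$. By Eq. (4.4) the errors from Eq. (4.5) add up to $O(\Xi_0\ell^Bk^{-2n-2-1/14})$.

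In the main terms the labels of the path can be chosen in $m!/(m-n-1)!$ ways. Its edges carry the sign $(-1)^{n+2}$, and the integration over $\mathbf r$ gives $A$. The graph $G\setminus\mathcal P$ is an arbitrary set of at most $J-n-2$ further constraints.

The sum over these sets is precisely the truncated sum of Eq. (4.2) for the smoothed fluid at $H=n$, with $n+1$ spheres pinned at $(\mathbf r,0),\dots,(\mathbf r,n)$. The untruncated sum restores the hard constraints and equals $\Xi(n)c_n(n)$. The truncation error is bounded by the forest argument of Sec. IV A, with the pinned spheres merged into the wall vertex. Therefore

$$
F(k)=(-2\pi)^nA\,c_n(n)\,\Xi(n)\,\chi(n)\,\frac{e^{ikn}}{(ik)^{2n+2}}+O\big(\Xi_0\ell^Bk^{-2n-2-1/14}\big). \tag{4.8}
$$

The smoothed fluid no longer appears in this formula.

Let $u_n=(H-n)_+^{2n+1}/(2n+1)!$. The transform of $\chi u_n$ is $\chi(n)e^{ikn}(ik)^{-2n-2}+O(\ell^Bk^{-2n-3})$. If $n$ lies outside the support of $\chi$, then $u_n$ is a polynomial on that support. In this case we absorb it into $r$ and omit it below. Write

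$$
\Xi/\Xi_0=\psi+(-2\pi)^nA\,c_n(n)\,\frac{\Xi(n)}{\Xi_0}\,u_n .
$$

By Eq. (4.8) the transform of $\chi\psi$ is bounded by $C\ell^B(1+|k|)^{-2n-2-1/14}$ for $|k|\ge k_0$. The bound extends to $|k|<k_0$ with a larger $B$, because $k_0$ is a power of $\ell$. Fourier inversion gives $\|\chi\psi\|_{C^{2n+1,\alpha}}\le C\ell^B$.

It remains to take the logarithm in the window where $\chi=1$. The derivative $(\ln\Xi)^{(2n+1)}$ equals $\Xi^{(2n+1)}/\Xi$ plus a polynomial in the ratios $\Xi^{(j)}/\Xi$ with $j\le2n$. These ratios are Lipschitz continuous, and so is $\Theta(H-n)[\Xi(n)/\Xi(H)-1]$, with bounds $C\ell^B$. Hence

$$
p^{(2n+1)}(H)-(-2\pi)^nc_n(n)\,\Theta(H-n)
$$

has Hölder norm at most $C\ell^B$ in the window. Covering $I$ by overlapping windows proves (A).

## D. Infinite walls

The polynomial bound in (A) is what allows us to take $\ell\to\infty$. Under the hypothesis of (C), the difference $v=r_{\ell+1}-r_\ell$ is uniformly smaller than any power of $1/\ell$. Choose $\alpha<\alpha'<1/14$. The interpolation inequality for Hölder norms reads

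$$
\|v\|_{C^{2n+1,\alpha}}\le C\,\|v\|_\infty^{\vartheta}\,\|v\|_{C^{2n+1,\alpha'}}^{1-\vartheta},\qquad\vartheta=\frac{\alpha'-\alpha}{2n+1+\alpha'} .
$$

The last norm is $O(\ell^B)$, so the left side is summable over $\ell$. Thus $r_\ell$ converges in $C^{2n+1,\alpha}(I)$, and Eq. (2.5) passes to the limit. By Eq. (2.4) the limiting amplitude is nonzero. The same argument applies to $\tilde r$ once (B) is proved.

To verify the hypothesis we use strong spatial mixing, as defined in Ref. [13]. Göbel *et al.* [14] proved this property for hard spheres in $\mathbb R^3$ up to $\frac{4\pi}3\zeta\sigma^3\approx11.604$, which covers $\zeta\sigma^3\le2.77$. Their result is the following. Consider two systems in a bounded region, with position dependent fugacities not exceeding $\zeta$. Their distributions inside a set $D$ differ in total variation by at most $C|D|e^{-b/\xi_0}$. Here $b$ is the distance from $D$ to the set where the fugacities differ, and $C$ and $\xi_0$ depend only on $\zeta$.

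Condition the periodic slit on all centers outside a lateral square of side $\ell/2$. The interior is then a system of this type. Its fugacity equals $\zeta\,\mathbf 1[0\le z\le H]$ within lateral distance $\ell/4-1$ of the midpoint of the square.

Consequently the probability that a fixed bounded region is empty converges exponentially fast in $\ell$, uniformly for all fugacities $\zeta'\le\zeta$. This covers $c_n$ and $\rho/\zeta'$. It also covers

$$
p=\int_0^\zeta\frac{d\zeta'}{\zeta'}\int_0^Hdz\,\rho(z;\zeta'),
$$

which completes the proof of (C).

# V. DENSITY PROFILE

Fix $H>2n-1$ and a smooth cutoff $\chi$ supported in $(n-1,H-n+1)$ and equal to 1 on $I$. The quantity $A\,\Xi\int\chi\rho\,e^{ikz}dz$ is given by Eq. (2.1) with the additional factor $\sum_i\chi(z_i)e^{ikz_i}$. The derivation of Sec. IV applies with three changes.

(i) Each graph contains a marked sphere, whose height takes the place of $H$ and which plays the role of $\mathsf t$. It may be isolated, which costs one factor $C\ell^2$ in the remainders. The two walls together play the role of $\mathsf b$. On the support of $\chi$ a path of violated constraints from a wall to the marked sphere needs at least $n$ pair edges. The marked sphere thus lies in layer $n+1$, and we take it as the reference sphere of that layer.

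(ii) Cut $n+1$ is absent, which removes one factor $1/(ik)$ and one minus sign. Cut 0 restricts $x_0$ to an interval. Its upper end corresponds to contact with the bottom wall and contributes as in Eq. (4.6). Its lower end corresponds to contact with the top wall and contributes with the opposite sign.

(iii) Selections $\mathcal F$ which do not connect the marked sphere to a wall gain a factor $1/k$, as before. A connecting selection places the marked sphere at a sum of $n$ terms $\pm1$, or at $H$ plus such a sum. Of these heights only $n$ and $H-n$ lie in $(n-1,H-n+1)$.

By reflection symmetry both chains resum to $c_n(H)$. We obtain

$$
\int dz\,\chi\rho\,e^{ikz}=-(-2\pi)^nc_n(H)\,\frac{\chi(n)e^{ikn}-\chi(H-n)e^{ik(H-n)}}{(ik)^{2n+1}}+O\big(\ell^Bk^{-2n-1-1/14}\big). \tag{5.1}
$$

Up to $O(k^{-2n-2})$ the explicit term is the transform of $\chi$ times the singular part of Eq. (2.6). Fourier inversion as in Sec. IV C proves (B).

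# VI. SUMMARY

For hard spheres between parallel hard walls we have established the following.

(1) For $L>(n+1)\sigma$ the solvation force has $2n-1$ continuous derivatives. The next derivative is Hölder continuous apart from a single jump at $L=(n+2)\sigma$. The singularities asked about in Ref. [1] are therefore present at every commensurate width.

(2) The jumps alternate in sign and are given exactly by Eq. (1.1). For $n=1$ the jump is fixed by the pair correlation function [Eq. (2.7)]. It affects only the curvature of $f(L)$, which is consistent with its not being visible in Ref. [1].

(3) The density profile obeys the analogous law (2.6).

(4) In thin slits the free energy is that of hard discs up to the explicit error in Eq. (3.1).

(5) For periodic walls of finite area all results hold at every chemical potential. For infinite walls (4) holds without restriction, and (1)–(3) hold for $\zeta\sigma^3\le2.77$. At higher fugacities, which include those studied numerically in Ref. [1], they are conditional on the rapid convergence assumed in (C).

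We have not classified weaker singularities at incommensurate widths, and the exponent $1/14$ is not claimed to be optimal. Both sides of Eq. (2.7) can be computed from a given density functional, so that this relation provides a consistency test for approximate theories.

# APPENDIX: OSCILLATORY INTEGRAL OVER AN INTERSECTION OF BALLS

Let $K$ be the intersection of finitely many unit balls with distinct centers $\mathbf q_i$. Assume that no pole $\mathbf q_i\pm\mathbf e_z$ lies on the surface of another ball. We show that for $k\ge1$

$$
\Big|\int_Kw\,e^{ikz}-\frac{2\pi}{(ik)^2}{\sum_{i,\pm}}'\,(w\,e^{ikz})(\mathbf q_i\pm\mathbf e_z)\Big|\le\frac{C\|w\|_{C^3}}{k^2}\Big(k^{-1/7}+\sum_{i\ne j}\mathbf 1[\mathbf q_j-\mathbf q_i\in D_k]\Big). \tag{A1}
$$

The primed sum runs over the poles which lie in all other balls. The constant depends only on the number of balls. The set $D_k$ depends only on $k$, lies in the ball of radius 2, and has volume $O(k^{-1/7})$.

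Let $U[v]=\oint_{\partial K}\nu_z\,v\,e^{ikz}dS$, where $\boldsymbol\nu$ is the outer normal. Three applications of the divergence theorem give

$$
\int_Kw\,e^{ikz}=\frac{U[w]}{ik}-\frac{U[\partial_zw]}{(ik)^2}+O\big(k^{-3}\|w\|_{C^3}\big). \tag{A2}
$$

On sphere $i$ we use $u=\nu_z=z-q_{i,z}$ and the azimuth $\varphi$, so that $dS=du\,d\varphi$. The face of $K$ on this sphere meets almost every meridian in a bounded number of intervals. Integrating by parts in $u$, we find that $ik\,U[v]$ consists of three contributions.

*Interior.* This is $-\int\partial_u(uv)\,e^{ikz}\,du\,d\varphi$. For $j=1,2$ one has $|\partial_u^j(uv)|\le C(1-u^2)^{1/2-j}\|v\|_{C^2}$. We bound the region $1-|u|<1/k$ directly and integrate by parts once more in the rest. Both parts are $O(k^{-1/2}\|v\|_{C^2})$.

*Poles.* Each pole which belongs to the face contributes $2\pi v\,e^{ikz}$, with the same sign for $u=1$ and $u=-1$.

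*Edges.* The other endpoints give integrals $\pm\int uv\,e^{ikz}d\varphi$ along a bounded number of arcs of the circles in which sphere $i$ meets the spheres $j$. Almost every meridian meets such a circle at most twice, so these integrals are $O(\|v\|_\infty)$.

It follows that $U[v]=O(k^{-1}\|v\|_{C^2})$, and the second term in Eq. (A2) is $O(k^{-3}\|w\|_{C^3})$. It remains to improve the bound on the edges outside $D_k$.

Put $\mathbf q=\mathbf q_j-\mathbf q_i$, with $|\mathbf q|\le2$, and let $\theta$ be the angle between $\mathbf q$ and $\mathbf e_z$. In terms of a suitable polar angle $s$ on the circle,

$$
z={\rm const}+h\cos s,\qquad h=\sqrt{1-|\mathbf q|^2/4}\;\sin\theta .
$$

Let $\epsilon=k^{-1/7}$. We define $D_k$ as the set of those $\mathbf q$ for which $h<\epsilon$, or for which the circle comes within $\epsilon$ of the vertical axis through $\mathbf q_i$. In the first case $1-|\mathbf q|^2/4<\epsilon$ or $\sin^2\theta<\epsilon$. In the second case $\big||\mathbf q\mp\mathbf e_z|-1\big|\le2\epsilon$ for one of the signs. Hence $D_k$ has volume $O(\epsilon)$.

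Outside $D_k$ one has $|d\varphi/ds|\le1/\epsilon$ and $|d^2\varphi/ds^2|\le C/\epsilon^2$. Van der Corput's lemma [15] gives, on any interval of length at most $2\pi$,

$$
\Big|\int e^{ikh\cos s}\,g(s)\,ds\Big|\le C\,(kh)^{-1/2}\Big(\sup|g|+\int|g'|\,ds\Big).
$$

With $g=uv\,d\varphi/ds$ each edge integral is bounded by $C(k\epsilon)^{-1/2}\epsilon^{-2}\|v\|_{C^1}=Ck^{-1/7}\|v\|_{C^1}$. This proves Eq. (A1).

# REFERENCES

[1] B. Götzelmann and S. Dietrich, Phys. Rev. E **55**, 2993 (1997); arXiv:cond-mat/9610203.

[2] J. R. Henderson, Mol. Phys. **59**, 89 (1986); see also Sec. III of Ref. [1].

[3] M. Schmidt and H. Löwen, Phys. Rev. E **55**, 7228 (1997).

[4] T. Franosch, S. Lang, and R. Schilling, Phys. Rev. Lett. **109**, 240601 (2012); arXiv:1211.1853.

[5] S. Lang, T. Franosch, and R. Schilling, J. Chem. Phys. **140**, 104506 (2014); arXiv:1403.3030.

[6] I. Urrutia, arXiv:1005.0723.

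[7] F. H. Stillinger, J. Comput. Phys. **7**, 367 (1971).

[8] L. Acedo, arXiv:cond-mat/0004473.

[9] S. Atkinson, F. H. Stillinger, and S. Torquato, Phys. Rev. E **94**, 032902 (2016).

[10] S. Mizani, S. Varga, M. Oettel, and P. Gurin, arXiv:2610.26371.

[11] H. C. Andersen, J. D. Weeks, and D. Chandler, Phys. Rev. A **4**, 1597 (1971).

[12] O. Penrose, in *Statistical Mechanics: Foundations and Applications*, edited by T. A. Bak (Benjamin, New York, 1967).

[13] M. Michelen and W. Perkins, arXiv:2202.08753.

[14] A. Göbel, M. Jenssen, M. Michelen, M. Pappik, W. Perkins, and L. Schiller, arXiv:2606.28009, Sec. 1.2 and Table 1.

[15] E. M. Stein, *Harmonic Analysis* (Princeton University Press, Princeton, 1993), Chap. VIII, Sec. 1.2.
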